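\documentclass[aps,pra,reprint,10pt]{revtex4-1}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\mr}{\mathrm}
\newcommand{\mb}{\mathbf}
\newcommand{\cl}{\mathcal}
\newcommand{\tsf}[1]{\textsf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\te}{\widetilde{\eta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Tight limits of quantum illumination at finite time-bandwidth product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum illumination (QI) system looks for a weakly reflecting target in thermal noise by spreading a given signal energy over finitely many modes, which may be entangled with each other and with a stored idler. The Nair--Gu lower bound on its error probability does not depend on the number of modes, and its exponent lies up to 6 dB above that of the best known systems. Using complex interpolation in place of the fidelity, we derive a closed-form lower bound that depends on the number of modes and holds for every transmitter and receiver. It fixes the optimal error exponent to within a relative error that vanishes with the target reflectance, uniformly in the signal and noise brightness. In particular, it proves, to leading order in the reflectance, the conjecture that two-mode squeezed vacuum is optimal for symmetric target detection. We extend the bound to adaptive protocols with a fixed photon budget and to the whole trade-off between false-alarm and miss exponents.
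\end{abstract}

\maketitle
\noindent
Quantum illumination (QI) uses entanglement between a transmitted signal and a retained idler to improve the detection of a weak reflector in background light \cite{Llo08,Sha20}. Tan et al.\ showed that many dim copies of the two-mode squeezed vacuum (TMSV) state give, in a bright background, an error exponent 6 dB above that of any classical transmitter of equal energy \cite{TEG08}. Nair and Gu then bounded the error probability of an arbitrary transmitter in terms of its total signal energy $\cl{N}_S$ \cite{NG20}. For weak targets, their exponent is now known to be attained at every noise level, both by high-dimensional Bell states \cite{PHE24} and by TMSV states \cite{Sha25}. Both schemes, however, need the number of modes per transmitted photon to diverge.

The number of modes $M$ is set by the time-bandwidth product and is a scarce resource, especially at microwave frequencies \cite{Sha20,Sha25}. At nonzero brightness $N_S=\cl{N}_S/M$, much less is known. De Palma and Borregaard proved that TMSV states give the best false-alarm exponent at fixed miss probability, and conjectured that they are also optimal for the average error probability \cite{DPB18}. Bradshaw et al.\ confirmed this, in the limit of vanishing reflectance, among independent and identically distributed (iid) copies of a state with one signal mode \cite{BCT21}; related bounds are due to Di Candia et al.\ \cite{DYP21}. For transmitters entangled across all $M$ modes, the best lower bound on the average error probability that we know of is still that of \cite{NG20}.

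In this paper, we close the resulting gap for weak targets. We first derive a lower bound on the error probability that is valid for all $M$, $\cl{N}_S$, reflectances, and nonzero noise levels. Its exponent is smaller than that of \cite{NG20} by a factor of up to 4, and we show that TMSV or coherent states attain it up to an explicit correction that vanishes with the reflectance. We then prove the same bound for adaptive protocols with a fixed photon budget. Finally, we determine to leading order which pairs of false-alarm and miss exponents are attainable.

\section{QI Model and Background} \label{sec:setup}

We use the model of \cite{TEG08,NG20}. The transmitter is a state $\Psi=\ket{\psi}\bra{\psi}$ of $M$ signal ($S$) modes and an arbitrary idler ($I$). Taking it to be pure loses no generality, since a purifying system can be added to $I$. The total signal photon number $\hat n$ has distribution $\{p_n\}$ with $\sum_n n\,p_n\leqslant\cl{N}_S\equiv MN_S$. Under hypothesis $h=0$ (no target) or $h=1$ (target present), each signal mode passes through the channel $\cl{L}_h$ whose return ($R$) mode is
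\begin{align} \label{HP}
\hat a_R=\sqrt{\eta_h}\,\hat a_S+\sqrt{1-\eta_h}\,\hat a_B ,
\end{align}
with $\eta_0=0$ and $\eta_1=\eta\in(0,1)$. The return phase is known and has been set to zero. The background mode $B$ is in the thermal state $\rho_{\tsf{th}}(N_B/(1-\eta_h))$, so that $N_B$ noise photons per mode are received in either case. We assume $N_S,N_B>0$ and write
\begin{equation} \label{params}
\begin{aligned}
x&=\frac{N_S}{N_S+1}, & y&=\frac{N_B}{N_B+1}, & q&=\sqrt{xy},\\
\te&=\frac{\eta}{N_B+1}, & g&=\sqrt{\te}, & \kappa&=\frac{\te}{1-\te}.
\end{aligned}
\end{equation}

The receiver holds $\rho_h=[\mr{id}_I\otimes\cl{L}_h^{\otimes M}](\Psi)$ and declares a target on obtaining the outcome of a measurement operator $0\leqslant\Pi\leqslant1$. Its false-alarm and miss probabilities are $P_F=\Tr\Pi\rho_0$ and $P_M=\Tr(1-\Pi)\rho_1$. For priors $\pi_0,\pi_1>0$, the average error probability is $P_e=\pi_0P_F+\pi_1P_M$.

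The bound of Nair and Gu \cite{NG20} reads
\begin{align} \label{NG}
P_e\geqslant\pi_0\pi_1\,e^{-\beta\cl{N}_S},\qquad \beta=-\ln(1-\te)\simeq\te .
\end{align}
We quote all exponents per transmitted photon. Coherent states achieve \cite{TEG08}
\begin{align} \label{CS}
P_e\leqslant\sqrt{\pi_0\pi_1}\,e^{-\xi_{\tsf{cl}}\cl{N}_S},\qquad \xi_{\tsf{cl}}=\te/(1+\sqrt{y})^2 ,
\end{align}
while the Chernoff exponent of TMSV states is, to first order in $\eta$ \cite{BCT21,DYP21},
\begin{align} \label{xi}
\xi=\te/(1+q)^2 .
\end{align}
The ratio $\beta/\xi\simeq(1+q)^2$ can take any value between 1 and 4.

The iid result of \cite{BCT21} does not decide where in this range the true limit lies. It expands the output state in powers of $\sqrt\eta$ for a fixed probe, and it relies on the quantum Chernoff theorem \cite{ACM07,NS09}, which concerns many copies of that probe. Neither step applies to a single state entangled across enough modes to give $\te\cl{N}_S\gg1$, which is the regime of reliable detection.

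\section{Methods and Results} \label{sec:methods}

Eq.~\eqref{NG} is derived from the inequality $P_e\geqslant\pi_0\pi_1F^2(\rho_0,\rho_1)$, where $F$ is the fidelity. That route cannot reach $\xi$: the quantum Fisher information of TMSV states \cite{SLG17} gives them $-\ln F^2\simeq\te\cl{N}_S/(1+q^2)$, which exceeds $\xi\cl{N}_S$. By Uhlmann's theorem \cite{Uhl76}, a fidelity bound uses one operator on the environment to control both $P_F$ and $P_M$. We instead use a holomorphic family that controls $P_F$ on one edge of a strip and $P_M$ on the other. The idea draws on the purification bounds of quantum metrology \cite{EMD11,DKG12} and on the use of interpolation theory for quantum divergences \cite{Uhl77,Kos82,Bei13}.

Let $|\alpha)=e^{\alpha\hat a_S^\dag}\ket{0}$ be an unnormalized coherent state, and let $\hat c=\hat a_R/\sqrt{N_B+1}$. For complex numbers $a,b$ and $\Gamma,\zeta\neq0$, put $z=\Gamma\zeta$ and define a linear map from one signal mode to one return mode by
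\begin{align} \label{W}
\cl{W}\big[\,|\alpha)(\alpha'|\,\big]=\Gamma\, e^{(z-ab)\alpha\bar\alpha'}\,e^{a\alpha\hat c^\dag}\rho_{\tsf{th}}(N_B)\,e^{b\bar\alpha'\hat c}.
\end{align}
Comparing powers of $\alpha$ and $\bar\alpha'$ shows that each $\cl{W}[\ket{n}\bra{n'}]$ is a polynomial in $\Gamma,\zeta,a,b$ with trace-class coefficients. The map need not be a channel. Since $\hat c\hat c^\dag$ has unit mean in $\rho_{\tsf{th}}(N_B)$, the trace of Eq.~\eqref{W} is $\Gamma e^{z\alpha\bar\alpha'}$, so that
\begin{align} \label{trace}
\Tr\cl{W}[X]=\Gamma\,\Tr\big(z^{\hat a_S^\dag\hat a_S}X\big).
\end{align}

Let $U_h$ be the isometric dilation of $\cl{L}_h$, with environment $E$, given in Appendix~\ref{sec:appA}. We show there that $\cl{W}[X]=\Tr_E(U_0XK_0^\dag)$ for an operator $K_0$ with $\|K_0\|\leqslant1$ whenever
\begin{align} \label{C0}
|\Gamma|^2+|a|^2/y\leqslant1,\qquad |\zeta|^2+|b|^2\leqslant1 ,
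\end{align}
and that $\cl{W}[X]=\Tr_E(K_1XU_1^\dag)$ with $\|K_1\|\leqslant1$ whenever
\begin{equation} \label{C1}
\begin{aligned}
|\Gamma|^2+\frac{|b-g|^2}{(1-\te)\,y}&\leqslant1,\\
|a|^2+\frac{|\zeta-ga/\Gamma|^2}{1-\te}&\leqslant1 .
\end{aligned}
\end{equation}

We may assume that $\hat n$ is bounded on $\Psi$. Indeed, projecting onto $\hat n\leqslant n_{\max}$ and normalizing does not raise the energy, and the resulting $P_F$ and $P_M$ converge to the original ones as $n_{\max}\to\infty$. Put $\Omega=[\mr{id}_I\otimes\cl{W}^{\otimes M}](\Psi)$, $f_F=\Tr\Pi\Omega$, and $f_M=\Tr(1-\Pi)\Omega$. By Eq.~\eqref{trace},
\begin{align} \label{f}
f\equiv f_F+f_M=\Gamma^M\sum_n p_nz^n .
\end{align}
If Eq.~\eqref{C0} holds, $f_F$ is the inner product of $K_0^{\otimes M}\ket\psi$, of norm at most 1, with $\Pi U_0^{\otimes M}\ket\psi$, of norm at most $\sqrt{P_F}$. The same reasoning applies to $f_M$, and so
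\begin{equation} \label{edges}
\begin{aligned}
|f_F|&\leqslant\sqrt{P_F}&&\text{if Eq.~\eqref{C0} holds},\\
|f_M|&\leqslant\sqrt{P_M}&&\text{if Eq.~\eqref{C1} holds}.
\end{aligned}
\end{equation}
We pass to $P_e$ through the Cauchy--Schwarz inequality
\begin{align} \label{CSineq}
P_e\geqslant\pi_0\pi_1\big(\sqrt{P_F}+\sqrt{P_M}\big)^2 .
\end{align}

As a first application, write $g=\sin\varphi_0$ with $0<\varphi_0<\pi/2$, and take $a=\sin\varphi$, $b=\sin(\varphi_0-\varphi)$, $\zeta=\cos(\varphi_0-\varphi)$, and $\Gamma=\{1-\varphi^2/[(1-\te)y]\}^{1/2}$. For small $\varphi\geqslant0$ we have $0\leqslant\zeta-ga/\Gamma\leqslant\cos\varphi_0\cos\varphi$, and Eqs.~\eqref{C0} and \eqref{C1} both hold. Eqs.~\eqref{f}--\eqref{CSineq} and Jensen's inequality give
\begin{align} \label{const}
P_e\geqslant\pi_0\pi_1\,\Gamma^{2(M+\cl{N}_S)}\,[\cos(\varphi_0-\varphi)]^{2\cl{N}_S}.
\end{align}
This is Eq.~\eqref{NG} at $\varphi=0$, where its logarithm has slope $2\cl{N}_S\tan\varphi_0>0$. The exponent $\beta$ is therefore never attainable at nonzero brightness. To reach $\xi$, we let the parameters vary.

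\subsection{Lower bound on the error probability at finite $M$} \label{sec:Pelb}

Let $\ell=\frac12\ln(1/q)$. On the strip $|\re\lambda|\leqslant\ell$, define
\begin{align}
v(\lambda)&=q\,(e^{\lambda}-q)/(1-q^2), \label{v}\\
B(\lambda)&=\frac{1}{(1+q)^3}\Big[1+\frac{1-\cosh\lambda}{\sinh^2\ell}\Big], \label{B}
\end{align}
and $A(\lambda)=qx\,B(\lambda)$. Both $A$ and $B$ have nonnegative real part, because $\re\cosh\lambda\leqslant\cosh^2\ell$. We choose
\begin{equation} \label{family}
\begin{aligned}
\Gamma&=(1+\kappa A/2)^{-1}, & a&=g\,\Gamma\zeta\,v(\lambda),\\
\zeta&=(1+\kappa B/2)^{-1}, & b&=g\,[1-\zeta\,v(-\lambda)] .
\end{aligned}
\end{equation}
These functions are bounded and holomorphic on the strip, and they satisfy
\begin{equation} \label{basic}
\begin{aligned}
(1+\kappa\re A)|\Gamma|^2&\leqslant1,\\
(1+\kappa\re B)|\zeta|^2+|1-\zeta|^2&=1 .
\end{aligned}
\end{equation}
In particular, $|\Gamma|,|\zeta|\leqslant1$.

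On the edges $\lambda=\pm\ell+i\theta$, Eq.~\eqref{B} gives $\re B=(1+q-2\sqrt q\cos\theta)/(1-q^2)^2$. We also have the identities
\begin{align} \label{vid}
1-v(-\lambda)=\frac{1-qe^{-\lambda}}{1-q^2}=\frac{v(\lambda)}{qe^{\lambda}} .
\end{align}
Since $q^3/y=qx$, it follows that on the left edge
\begin{align} \label{left}
\re A=|v(\lambda)|^2/y,\qquad \re B=|1-v(-\lambda)|^2 ,
\end{align}
and on the right edge
\begin{align} \label{right}
\re A=|v(-\lambda)|^2/y\;\leqslant\;\re B=|1-v(\lambda)|^2 .
\end{align}

We now check that Eq.~\eqref{left} implies Eq.~\eqref{C0}. First,
\begin{align*}
|\Gamma|^2+|a|^2/y=|\Gamma|^2\big(1+\te|\zeta|^2\re A\big)\leqslant1
\end{align*}
by Eq.~\eqref{basic} and $\te\leqslant\kappa$. Next, write $b/g=(1-\zeta)+\zeta[1-v(-\lambda)]$. As $g^2(1+1/\kappa)=1$, the Cauchy--Schwarz inequality and Eq.~\eqref{basic} give
\begin{align*}
|b|^2\leqslant|1-\zeta|^2+\kappa|\zeta|^2\re B=1-|\zeta|^2 .
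\end{align*}

Similarly, Eq.~\eqref{right} implies Eq.~\eqref{C1}. The first expression in Eq.~\eqref{C1} equals $|\Gamma|^2+\kappa|\zeta|^2\re A$. It is at most 1 because neither $|\Gamma|^2$ nor $|\zeta|^2$ exceeds $(1+\kappa\re A)^{-1}$. With $v=v(\lambda)$, the second expression is at most
\begin{align*}
|\zeta|^2\Big[\te|v|^2+\frac{|1-\te v|^2}{1-\te}\Big]=|\zeta|^2\big(1+\kappa|1-v|^2\big)\leqslant1 .
\end{align*}

Thus $f_F(\lambda)$ and $f_M(\lambda)$ are bounded holomorphic functions, with $|f_F|\leqslant\sqrt{P_F}$ on the left edge and $|f_M|\leqslant\sqrt{P_M}$ on the right edge. We integrate $f=f_F+f_M$ against $e^{\lambda^2/2\ell^2}$ along the imaginary axis, and move the contour to the left edge for $f_F$ and to the right edge for $f_M$. The kernel has modulus $\sqrt{e}\,e^{-\theta^2/2\ell^2}$ on either edge, so
\begin{align} \label{contour}
\int_{-\infty}^{\infty}\!\frac{d\theta}{\sqrt{2\pi}\,\ell}\,e^{-\theta^2/2\ell^2}f(i\theta)\leqslant\sqrt{e}\,\big(\sqrt{P_F}+\sqrt{P_M}\big).
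\end{align}

On the imaginary axis $A$ and $B$ are positive, so $\Gamma,\zeta\in(0,1)$. Jensen's inequality in Eq.~\eqref{f}, the bound $1+t\leqslant e^t$, and the relation $(M+\cl{N}_S)x=\cl{N}_S$ give
\begin{align}
f(i\theta)&\geqslant\Gamma^{M+\cl{N}_S}\zeta^{\cl{N}_S}\geqslant e^{-\kappa(1+q)\cl{N}_SB(i\theta)/2}\nonumber\\
&\geqslant\exp\Big[-\frac{\xi_+\cl{N}_S}{2}\Big(1+\frac{\theta^2}{2\ell^2}\Big)\Big]. \label{mid}
\end{align}
The last step uses $1-\cos\theta\leqslant\theta^2/2$ and $\sinh\ell\geqslant\ell$, and we have introduced
\begin{align} \label{xiplus}
\xi_+=\frac{\xi}{1-\te}=\frac{\eta}{(N_B+1-\eta)(1+q)^2}.
\end{align}
Evaluating the Gaussian integral in Eq.~\eqref{contour} and using Eq.~\eqref{CSineq}, we arrive at
\begin{align} \label{main}
\boxed{\;P_e\geqslant\frac{\pi_0\pi_1}{e\,(1+\xi_+\cl{N}_S/2)}\,\exp(-\xi_+\cl{N}_S).\;}
\end{align}

Eq.~\eqref{main} is our main result. It holds without approximation for every $M$-mode transmitter of energy at most $\cl{N}_S$ and every receiver. Since $\beta=\ln(1+\kappa)\geqslant\kappa/(1+\kappa/2)$, its exponent improves on $\beta$ whenever $q\geqslant\kappa/4$. For $\te\ll1$ the improvement is the full factor $(1+q)^2$.

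\subsection{Tightness of the bound} \label{sec:tight}

To compare Eq.~\eqref{main} with an achievable performance, we need a version of Eq.~\eqref{xi} with a controlled error. In Appendix~\ref{sec:appB} we show that $M$ copies of the TMSV state achieve
\begin{align} \label{TMSV}
P_e\leqslant\sqrt{\pi_0\pi_1}\,\exp\big[-(1-\tfrac92\te N_S)\,\xi\cl{N}_S\big].
\end{align}
For very bright signals we use Eq.~\eqref{CS} instead, together with
\begin{align} \label{ratio}
\frac{\xi_{\tsf{cl}}}{\xi}\geqslant\Big(\frac{1+\sqrt x}{2}\Big)^2\geqslant\sqrt x\geqslant1-\frac1{2N_S}.
\end{align}
Let $P_e^{\tsf{opt}}$ be the infimum of $P_e$ over transmitters and receivers. For all $M$, $\cl{N}_S$, $N_B$, and $\eta$, we then have
\begin{align} \label{sandwich}
\frac{\pi_0\pi_1\,e^{-\xi\cl{N}_S/(1-\te)}}{e\,(1+\xi_+\cl{N}_S/2)}\leqslant P_e^{\tsf{opt}}\leqslant\sqrt{\pi_0\pi_1}\,e^{-(1-\delta)\xi\cl{N}_S},
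\end{align}
where $\delta=\min\{9\te N_S/2,\,1/(2N_S)\}\leqslant\frac32\sqrt{\te}$.

As $M\to\infty$ at fixed $N_S$, every limit point of $-(\ln P_e^{\tsf{opt}})/\cl{N}_S$ therefore lies between $(1-\delta)\xi$ and $\xi/(1-\te)$. Moreover, by Eq.~\eqref{TMSV}, TMSV states are optimal up to a factor $1+O(\eta)$ in the exponent at each $N_S$ and $N_B$. This proves the conjecture of \cite{DPB18} to leading order in $\eta$. The numerical results of \cite{BCT21} indicate that it does not hold beyond that order.

For example, take $\eta=0.01$ and $N_B=20$. At $N_S=0.01$, the exponent $\beta$ is about 20\% above $\xi$, whereas our two exponents differ by about 0.05\%. At $N_S=1$, we have $\beta\approx2.9\,\xi$, and our exponents differ by less than 0.3\%.

The bound also shows that no choice of state can substitute for bandwidth. By Eq.~\eqref{ratio}, the ratio of any QI exponent to the classical one is at most
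\begin{align} \label{advantage}
\frac{\xi_+}{\xi_{\tsf{cl}}}=\frac1{1-\te}\Big(\frac{1+\sqrt y}{1+\sqrt{xy}}\Big)^2\leqslant\frac{\sqrt{1+M/\cl{N}_S}}{1-\te}.
\end{align}
For $N_B\gg1$, coming within 1 dB of $\beta$ requires $(1+\sqrt x)^2\lesssim10^{0.1}$, that is, at least about 66 modes per photon.

\subsection{Adaptive transmitters} \label{sec:adaptive}

An adaptive system sends its $M$ modes one at a time. It may prepare each of them by an arbitrary quantum operation on its memory and on all earlier returns. Whether this helps in QI was asked in \cite{DPB18,NG20}. For general channels, adaptivity can increase the symmetric error exponent \cite{SHW22}. Earlier limits on adaptive protocols concern finite-dimensional models of QI \cite{CMW16,PLL19} or asymmetric exponents of bosonic channels \cite{HLSW26}.

The energy constraint needs care here. If only the energy averaged over both hypotheses is limited, a sequential stopping rule already exceeds the exponent $\beta$ \cite{PHE24}. We therefore impose a \emph{photon budget} $N$: when the target is absent, the $M$ transmitted modes contain at most $N$ photons in total with probability one. Within this budget, photons may be allocated adaptively and in superposition.

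In Appendix~\ref{sec:appC} we construct, for any such protocol, functions $f_F$ and $f_M$ that obey Eq.~\eqref{edges} and sum to $\Gamma^Mz^N$. The argument of Sec.~\ref{sec:Pelb} then applies unchanged, so \emph{Eq.~\eqref{main} holds for all adaptive protocols, with $\cl{N}_S=N$}. We also show there that a truncated TMSV transmitter respects the budget and attains $\xi$ to leading order in $\eta$. To this order, adaptivity gives no gain.

\subsection{Trade-off between false alarms and misses} \label{sec:ROC}

Fix $N_S$, $N_B$, and $\eta$. Call a pair $e_F,e_M\geqslant0$ \emph{attainable} if some sequence of systems with $M\to\infty$ has $P_F\leqslant e^{-e_F\cl{N}_S}$ and $P_M\leqslant e^{-e_M\cl{N}_S}$. The systems may be nonadaptive with mean energy at most $\cl{N}_S$, or adaptive with budget $\lceil\cl{N}_S\rceil$. Define
\begin{align} \label{xis}
\xi(s)=\te\,\frac{(1-q^{2s})(1-q^{2-2s})}{(1-q^2)^2},
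\end{align}
so that $\xi(1/2)=\xi$. Let $\cl{R}$ be the set of pairs with $se_F+(1-s)e_M\leqslant\xi(s)$ for some $s\in[0,1]$.

By displacing the strip used in Sec.~\ref{sec:Pelb} (see Appendix~\ref{sec:appD}), we find that the set $\cl{A}$ of attainable pairs obeys
\begin{align} \label{region}
(1-\tfrac92\te N_S)\,\cl{R}\;\subseteq\;\cl{A}\;\subseteq\;(1-\te)^{-1}\,\cl{R}.
\end{align}
The inner region applies when its prefactor is positive, and it is attained by TMSV states (Appendix~\ref{sec:appB}). For weak targets, the optimality of TMSV states at the end point $e_M\to0$ \cite{DPB18} thus extends along the whole trade-off curve.

\section{Discussion and Outlook} \label{sec:discussion}

For a weak specular target, the best error exponent available from energy $\cl{N}_S$ and $M$ modes is $\te\cl{N}_S/(1+q)^2$ to leading order. Non-Gaussian states, entanglement among the signal modes, and adaptive control under a photon budget can raise this value by at most a factor $(1-\te)^{-1}$. The exponent of \cite{NG20} is its infinite-bandwidth limit.

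Our bounds do not give the exact exponent at moderate $\te$, a regime relevant to quantum reading \cite{Pir11}. We have also not optimized the prefactor in Eq.~\eqref{main}, and Eq.~\eqref{const} can be the stronger bound when $q$ or $\xi\cl{N}_S$ is small. Throughout, we have assumed a known return phase and a target with no passive signature. The lower bounds remain valid when the phase is unknown, since revealing it can only help the receiver, but they need not be tight there.

The contour argument itself requires only a holomorphic family of maps that factor through one channel on the left edge of a strip and through the other on the right edge. It may therefore be useful in other discrimination problems where fidelity bounds miss the Chernoff exponent.

\onecolumngrid
\appendix

\section{Factorizations of the map $\cl{W}$} \label{sec:appA}

Let the environment $E$ consist of two modes with annihilation operators $\hat a_1$ and $\hat a_2$. For complex $c,t,p,d$ with $|d|<1$, define an operator $K=K(c,t,p,d)$ from $S$ to $RE$ by
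\begin{align} \label{K}
K|\alpha)=c\sqrt{1-y}\,\exp\Big[\sqrt y\,\hat a_R^\dag\hat a_2^\dag+p\alpha\,\hat a_1^\dag+\sqrt{1-y}\,\big(t\alpha\,\hat a_R^\dag+d\,\hat a_1^\dag\hat a_2^\dag\big)\Big]\ket{0}.
\end{align}
As in \cite{NG20}, we write $\cl{L}_h$ as a pure-loss channel of transmittance $\te_h=\eta_h/(N_B+1)$ followed by a quantum-limited amplifier of gain $N_B+1$ \cite{CGH06,GNL12}. The dilation of the former is $|\alpha)\mapsto|\sqrt{\te_h}\,\alpha)\,|\sqrt{1-\te_h}\,\alpha)_1$. That of the latter is $|\alpha)\mapsto\sqrt{1-y}\,\exp(\sqrt{1-y}\,\alpha\hat a_R^\dag+\sqrt y\,\hat a_R^\dag\hat a_2^\dag)\ket0$. Hence $\cl{L}_h$ has the dilation
\begin{align} \label{U}
U_h=K\big(1,\sqrt{\te_h},\sqrt{1-\te_h},0\big).
\end{align}
Note that $U_0$ transfers the signal intact to environment mode 1.

We first find the norm of $K$. Projecting mode 2 onto $|\omega)$ gives
\begin{align*}
(\omega|_2\,K|\alpha)=c\sqrt{1-y}\;\big|\sqrt{1-y}\,t\alpha+\sqrt y\,\bar\omega\big)_R\;\big|p\alpha+\sqrt{1-y}\,d\,\bar\omega\big)_1 .
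\end{align*}
Put $j=\sqrt y\,t+p\bar d$. From $(\alpha'|\alpha)=e^{\alpha\bar\alpha'}$ and $\int e^{-|\omega|^2}|\omega)(\omega|\,\mr{d}^2\omega/\pi=1$, we obtain
\begin{align*}
(\alpha'|K^\dag K|\alpha)&=|c|^2(1-y)\,e^{[(1-y)|t|^2+|p|^2]\alpha\bar\alpha'}\int\frac{\mr{d}^2\omega}{\pi}\,e^{-(1-y)(1-|d|^2)|\omega|^2+\sqrt{1-y}\,(j\alpha\omega+\bar j\bar\alpha'\bar\omega)}
=\frac{|c|^2}{1-|d|^2}\,e^{\Lambda\alpha\bar\alpha'},\\
\Lambda&=(1-y)|t|^2+|p|^2+\frac{|j|^2}{1-|d|^2}=|t|^2+\frac{|p+\sqrt y\,td|^2}{1-|d|^2}.
\end{align*}
Thus $K^\dag K=|c|^2(1-|d|^2)^{-1}\Lambda^{\hat a_S^\dag\hat a_S}$. It follows that $\|K\|\leqslant1$ whenever $c\neq0$ and
\begin{align} \label{contraction}
|c|^2+|d|^2\leqslant1,\qquad |t|^2+|p+\sqrt y\,td|^2/|c|^2\leqslant1 .
\end{align}

Next, $(\gamma'|_R\,U_h|\alpha')$ is a multiple of the product coherent state $|\sqrt{1-\te_h}\,\alpha')_1|\sqrt y\,\bar\gamma')_2$. Its inner product with $(\gamma|_R\,K|\alpha)$ can be read off from Eq.~\eqref{K}:
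\begin{multline*}
(\gamma|\Tr_E\big[K|\alpha)(\alpha'|U_h^\dag\big]|\gamma')\\
=c\,(1-y)\exp\Big\{y\bar\gamma\gamma'+p\sqrt{1-\te_h}\,\alpha\bar\alpha'+\sqrt{1-y}\,\Big[t\alpha\bar\gamma+\Big(\sqrt{\te_h}+d\sqrt{y(1-\te_h)}\Big)\bar\alpha'\gamma'\Big]\Big\}.
\end{multline*}
The corresponding matrix element of Eq.~\eqref{W} is
\begin{align*}
\Gamma(1-y)\exp\big\{y\bar\gamma\gamma'+(z-ab)\alpha\bar\alpha'+\sqrt{1-y}\,(a\alpha\bar\gamma+b\bar\alpha'\gamma')\big\}.
\end{align*}
Comparing the two for $h=1$ gives $\cl{W}[X]=\Tr_E(K_1XU_1^\dag)$. Comparing them for $h=0$ after taking adjoints gives $\cl{W}[X]=\Tr_E(U_0XK_0^\dag)$. The operators are
\begin{align}
K_0=K\Big(\bar\Gamma,\ \bar b,\ \bar z-\bar a\bar b,\ \frac{\bar a}{\sqrt y}\Big),\qquad
K_1=K\Big(\Gamma,\ a,\ \frac{z-ab}{\sqrt{1-\te}},\ \frac{b-g}{\sqrt{y(1-\te)}}\Big).
\end{align}
The combination $p+\sqrt y\,td$ equals $\bar z$ for $K_0$ and $(z-ga)/\sqrt{1-\te}$ for $K_1$. Eq.~\eqref{contraction} therefore becomes Eq.~\eqref{C0} for $K_0$ and Eq.~\eqref{C1} for $K_1$.

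\section{TMSV transmitters: Error probability upper bound} \label{sec:appB}

We use the following inequality \cite{ACM07,Oga11}. For positive trace-class operators $X_0,X_1$ and $s\in[0,1]$, the projector $\Pi$ onto the positive part of $X_1-X_0$ satisfies
\begin{align} \label{ACM}
\Tr\Pi X_0+\Tr(1-\Pi)X_1\leqslant\Tr X_0^sX_1^{1-s}.
\end{align}
For TMSV states $\rho_h=\sigma_h^{\otimes M}$, so it suffices to bound $Q_s=\Tr\sigma_0^s\sigma_1^{1-s}$. We evaluate it by standard Gaussian methods \cite{PL08}.

We have $\sigma_0=\rho_{\tsf{th}}(N_S)\otimes\rho_{\tsf{th}}(N_B)$. The Gaussian state $\sigma_1$ has mean photon numbers $N_S$ and $N_B+\eta N_S$, and correlation $\langle\hat a_I\hat a_R\rangle=C\equiv\sqrt{\eta N_S(N_S+1)}$. Its normal form is $\sigma_1=\hat S\,[\rho_{\tsf{th}}(N_1)\otimes\rho_{\tsf{th}}(N_2)]\,\hat S^\dag$, where $\hat S$ is a two-mode squeezer of parameter $\tau$. With $\Sigma'=1+N_1+N_2$ and $\Delta=\Sigma'\sinh^2\tau$, the parameters obey
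\begin{align} \label{normal}
N_1+\Delta=N_S,\qquad N_2+\Delta=N_B+\eta N_S,\qquad \Delta(\Delta+\Sigma')=C^2 .
\end{align}

Let $\Sigma=1+N_S+N_B$ and $\varepsilon=\eta N_S/\Sigma<1$. Eq.~\eqref{normal} gives
\begin{align*}
(N_1+1)N_2=(N_S+1)(N_B+\eta N_S)-C^2=(N_S+1)N_B .
\end{align*}
Since $N_1\leqslant N_S$, we get $N_2\geqslant N_B$ and hence $\Delta\leqslant\eta N_S$. Thus $\Delta+\Sigma'=\Sigma+\eta N_S-\Delta$ lies in $[\Sigma,(1+\varepsilon)\Sigma]$, and $\Delta\leqslant C^2/\Sigma=\varepsilon(N_S+1)$. Consequently,
\begin{align} \label{est}
N_1+1\geqslant(1-\varepsilon)(N_S+1),\qquad N_B\leqslant N_2\leqslant\frac{N_B}{1-\varepsilon},\qquad \sinh^2\tau=\frac{C^2}{\Sigma'(\Delta+\Sigma')}\geqslant(1-\varepsilon)^2\frac{C^2}{\Sigma^2}.
\end{align}
Put $x'=N_1/(N_1+1)$ and $y'=N_2/(N_2+1)$. Then $x'\leqslant x$ and $1/y'\geqslant1+(1-\varepsilon)/N_B\geqslant y^{\varepsilon-1}$, so that $x'y'\leqslant q^{2(1-\varepsilon)}$. Using $t^{1-\varepsilon}\leqslant\varepsilon+(1-\varepsilon)t$, we find
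\begin{align} \label{est2}
1-(x'y')^{1-s}\geqslant(1-\varepsilon)(1-q^{2-2s}).
\end{align}

For $0<s<1$, the operators $\sigma_0^s$ and $\sigma_1^{1-s}$ are multiples of Gaussian states. Two zero-mean two-mode Gaussian states with covariance matrices $V$ and $V'$ (the identity for vacuum) have overlap $4/\sqrt{\det(V+V')}$. This gives
\begin{align}
\frac1{Q_s}=\frac{(1-x^sx'^{\,1-s})(1-y^sy'^{\,1-s})+(1-q^{2s})\big[1-(x'y')^{1-s}\big]\sinh^2\tau}{[(1-x)(1-y)]^{s}\,[(1-x')(1-y')]^{1-s}} .
\end{align}
By H\"older's inequality, the first term of the numerator is at least the denominator. We bound the second term with Eqs.~\eqref{est} and \eqref{est2} and the identity $\Sigma=(1-q^2)(N_S+1)(N_B+1)$. The result is $1/Q_s\geqslant1+(1-\varepsilon)^4N_S\,\xi(s)$. Since $\ln(1+t)\geqslant t-t^2/2$, $\varepsilon\leqslant\te N_S$, and $\xi(s)\leqslant\te$, we conclude that
\begin{align} \label{Qs}
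Q_s^M\leqslant\exp\big[-(1-\tfrac92\te N_S)\,\xi(s)\,\cl{N}_S\big].
\end{align}
This holds trivially at $s=0,1$ as well.

Setting $X_h=\pi_h\rho_h$ and $s=1/2$ in Eq.~\eqref{ACM} now gives Eq.~\eqref{TMSV}. For a pair in the inner region of Eq.~\eqref{region}, set $X_0=e^{e_F\cl{N}_S}\rho_0$ and $X_1=e^{e_M\cl{N}_S}\rho_1$. Then $e^{e_F\cl{N}_S}P_F+e^{e_M\cl{N}_S}P_M\leqslant1$, so the pair is attainable.

\section{Adaptive transmitters} \label{sec:appC}

By deferring measurements and keeping all discarded systems in the memory $I$, we can describe an adaptive protocol by a unit vector $\ket\psi$ on $IS_1$, isometries $V_m$ from $IR_m$ to $IS_{m+1}$ for $1\leqslant m<M$, and a final measurement operator $\Pi$ on $IR_M$. For $m\leqslant M$, signal photon numbers $\mb{n}=(n_1,\ldots,n_m)$, and return photon numbers $\mb{k}=(k_1,\ldots,k_{m-1})$, define the memory vector
\begin{align*}
\ket{\psi_{\mb{n}\mb{k}}}=\bra{n_m}V_{m-1}\ket{k_{m-1}}\cdots\bra{n_2}V_1\ket{k_1}\,\langle n_1|\psi\rangle .
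\end{align*}
Under $h=0$, the first $m$ signal modes carry $\mb{n}$ photons with probability $\sum_{\mb{k}}(1-y)^{m-1}y^{k_1+\cdots+k_{m-1}}\|\psi_{\mb{n}\mb{k}}\|^2$. As $y>0$, the photon budget implies
\begin{align} \label{budget}
\ket{\psi_{\mb{n}\mb{k}}}=0\quad\text{for all }\mb{k}\text{ whenever }n_1+\cdots+n_m>N .
\end{align}
The budget is thus respected whatever is returned, and each signal mode is confined to a finite-dimensional space.

Let $0<|z|\leqslant1$, as is the case for Eq.~\eqref{family}. Define $\Omega$ to be $z^N$ times the operator on $IR_M$ that results from running the protocol with the map $X\mapsto\cl{W}[z^{-\hat n_m}X]$ in place of the $m$th channel use, where $\hat n_m$ counts the photons in $S_m$. By Eq.~\eqref{budget}, $\Omega$ is a polynomial in $\Gamma,\zeta,a,b$ with trace-class coefficients. By Eq.~\eqref{trace}, each of the $M$ maps multiplies the trace by $\Gamma$, and the isometries preserve it. With $f_F=\Tr\Pi\Omega$ and $f_M=\Tr(1-\Pi)\Omega$, we therefore have
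\begin{align} \label{fad}
f_F+f_M=\Gamma^Mz^N .
\end{align}

It remains to prove Eq.~\eqref{edges}. For a fixed operator $K$ from $S$ to $RE$ with $\|K\|\leqslant1$, let
\begin{align*}
\ket{\chi_K(\omega)}=\omega^N\,K\omega^{-\hat n_M}\,V_{M-1}\cdots V_1\,K\omega^{-\hat n_1}\ket\psi ,
\end{align*}
where each factor $K$ creates a fresh copy of $E$. By Eq.~\eqref{budget}, this vector is a polynomial in $\omega$. For $|\omega|=1$ every factor is a contraction, so its norm is at most 1. By the maximum modulus principle, the same is true for $|\omega|\leqslant1$. The vector $\ket{\chi_{U_h}(1)}$ purifies the final state of the protocol under hypothesis $h$.

If Eq.~\eqref{C1} holds, then $\Omega=\Tr_E\ket{\chi_{K_1}(z)}\bra{\chi_{U_1}(1)}$, and so
\begin{align*}
|f_M|\leqslant\|\chi_{K_1}(z)\|\,\|(1-\Pi)\chi_{U_1}(1)\|\leqslant\sqrt{P_M}.
\end{align*}
If Eq.~\eqref{C0} holds, then $\Omega=\Tr_E\ket{\chi_{U_0}(z)}\bra{\chi_{K_0}(1)}$. Because $U_0$ transfers each signal mode to the environment, $\ket{\chi_{U_0}(z)}=z^{N-\hat n_E}\ket{\chi_{U_0}(1)}$, where $\hat n_E$ counts the photons in the $M$ copies of environment mode 1. The vector $\ket{\chi_{U_0}(1)}$ lies in the subspace $\hat n_E\leqslant N$, on which $z^{N-\hat n_E}$ is a contraction that commutes with $\Pi$. Hence
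\begin{align*}
|f_F|\leqslant\|\Pi\,\chi_{U_0}(z)\|\leqslant\|\Pi\,\chi_{U_0}(1)\|\leqslant\sqrt{P_F}.
\end{align*}
Eqs.~\eqref{contour}--\eqref{main} now follow with $\cl{N}_S=N$.

To see that the budget costs nothing at leading order, let $\ket\psi$ be $M$ copies of a TMSV state of brightness $N_S'<N_S$, and let $P_N$ project onto $\hat n\leqslant N=\lceil MN_S\rceil$. The classical Chernoff bound gives $\|(1-P_N)\psi\|^2\leqslant e^{-cM}$ for some $c>0$ independent of $\eta$. By the triangle inequality, replacing $\ket\psi$ with $P_N\ket\psi/\|P_N\psi\|$ changes $\sqrt{P_F}$ to at most $(\sqrt{P_F}+e^{-cM/2})/\|P_N\psi\|$, and likewise for $\sqrt{P_M}$. Once $\te N_S'<c$, the exponent in Eq.~\eqref{TMSV} at brightness $N_S'$ is unaffected. Letting $\eta\to0$ and then $N_S'\to N_S$, its ratio to $\xi\cl{N}_S$ tends to 1.

\section{Trade-off between false alarms and misses: Outer bound} \label{sec:appD}

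Let $N=\lceil\cl{N}_S\rceil$. We first put nonadaptive transmitters on the same footing as Eq.~\eqref{fad}. For $|z|\leqslant1$, the operator $T=z^{N-\hat n}P_N$ is a contraction, and we redefine $\Omega=[\mr{id}_I\otimes\cl{W}^{\otimes M}](T\Psi)$. Eq.~\eqref{edges} still holds. For $f_M$, we absorb $T$ into $K_1^{\otimes M}$. For $f_F$, we move $T$ through $U_0^{\otimes M}$ onto the environment, where it commutes with $\Pi$. In both the adaptive and nonadaptive cases, then,
\begin{align} \label{fD}
f=w\,\Gamma^{M+N}\zeta^N\qquad\text{with a constant } w\geqslant1/(N+1).
\end{align}
Here $w=1$ in the first case. In the second, $w=\sum_{n\leqslant N}p_n$ and the estimate is Markov's inequality.

Fix $s\in[0,1]$ and write $r=q^2$. We work on the strip $\lambda_0\leqslant\re\lambda\leqslant\lambda_1$, with $\lambda_0=-2s\ell$ and $\lambda_1=2(1-s)\ell$. Define
\begin{align*}
(1-r)^2\,G_0(\lambda)&=(1+r^{1-s})\frac{\lambda_1-\lambda}{2\ell}-\frac{2q}{1-r}\big(e^{-\lambda}-r^{1-s}e^{\lambda}\big),\\
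(1-r)^2\,G_1(\lambda)&=(1+r^{s})\frac{\lambda-\lambda_0}{2\ell}-\frac{2q}{1-r}\big(e^{\lambda}-r^{s}e^{-\lambda}\big).
\end{align*}
Substitution and Eq.~\eqref{vid} give the boundary values
\begin{align*}
\re\lambda=\lambda_0:&\qquad \re G_0=|1-v(-\lambda)|^2=|v(\lambda)|^2/r^{1+s},&&\re G_1=0,\\
\re\lambda=\lambda_1:&\qquad \re G_1=|1-v(\lambda)|^2=|v(-\lambda)|^2/r^{2-s},&&\re G_0=0 .
\end{align*}
The real parts are harmonic and periodic in the imaginary direction, so they are nonnegative throughout the strip. We now take
\begin{align}
B=G_0+G_1,\qquad A=x\,(r^sG_0+r^{1-s}G_1)
\end{align}
in Eq.~\eqref{family}. These functions satisfy Eqs.~\eqref{left} and \eqref{right}, so Eq.~\eqref{C0} holds on the left edge and Eq.~\eqref{C1} on the right edge, exactly as in Sec.~\ref{sec:Pelb}. Also,
\begin{align*}
A/x+B=\big[(1+r^s)(1+r^{1-s})-4q\cosh\lambda\big]/(1-r)^2 .
\end{align*}
At the real point $\lambda_*=s\lambda_0+(1-s)\lambda_1$ we have $2q\cosh\lambda_*=r^s+r^{1-s}$, and hence $\kappa(A/x+B)=\xi(s)/(1-\te)$. As $M\to\infty$, Eq.~\eqref{fD} therefore gives
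\begin{align} \label{fstar}
-2\ln f(\lambda_*)\leqslant\cl{N}_S\,\xi(s)/(1-\te)+O(\ln\cl{N}_S).
\end{align}

On the vertical line through $\lambda_*$ the function $f$ need not be positive, but its Fourier transform is. To see this, note that $A$ and $B$ are each a real affine function of $\lambda$ minus a combination of $e^{\lambda}$ and $e^{-\lambda}$. Up to positive factors, the coefficients of this combination are $(1-r^{1-s},\,1-r^s)$ for $B$ and $(r^{1-s}-r,\,r^s-r)$ for $A$, all of which are nonnegative. Hence, for some real $c_0$ and some $c_\pm\geqslant0$,
\begin{align*}
\zeta(\lambda_*+i\theta)=\int_0^\infty dt\;e^{-t/\zeta(\lambda_*)}\exp\Big\{t\big[ic_0\theta+c_+(e^{i\theta}-1)+c_-(e^{-i\theta}-1)\big]\Big\}.
\end{align*}
Thus $\zeta(\lambda_*+i\theta)/\zeta(\lambda_*)$ is the characteristic function of a difference of two Poisson processes with drift, stopped at an independent exponential time. This variable has finite variance, and its mean is continuous in $s$. The same holds for $\Gamma$. By Eq.~\eqref{fD}, $f(\lambda_*+i\theta)=f(\lambda_*)\,\mathbb{E}\,e^{i\theta Y}$ for a real random variable $Y$ with $\mr{Var}\,Y=O(\cl{N}_S)$ and $4\ell\,\mathbb{E}Y=D(s)\,\cl{N}_S+O(1)$, where $D$ is continuous on $[0,1]$.

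Take the kernel $k(\lambda)=\exp[\mu(\lambda-\lambda_*)^2/2-(\lambda-\lambda_*)\mathbb{E}Y]$ with $\mu=\sqrt{\cl{N}_S}$. By Jensen's inequality,
\begin{align*}
\sqrt{\frac{\mu}{2\pi}}\int_{-\infty}^\infty d\theta\;k(\lambda_*+i\theta)\,f(\lambda_*+i\theta)=f(\lambda_*)\,\mathbb{E}\,e^{-(Y-\mathbb{E}Y)^2/2\mu}\geqslant f(\lambda_*)\,e^{-\mr{Var}\,Y/2\mu}.
\end{align*}
Moving the contour to $\re\lambda=\lambda_0$ for $f_F$ and to $\re\lambda=\lambda_1$ for $f_M$, we obtain
\begin{align*}
f(\lambda_*)\,e^{-O(\sqrt{\cl{N}_S})}\leqslant e^{2\ell(1-s)\mathbb{E}Y}\sqrt{P_F}+e^{-2\ell s\,\mathbb{E}Y}\sqrt{P_M}.
\end{align*}
Together with Eq.~\eqref{fstar}, this shows that every attainable pair satisfies, for all $s\in[0,1]$,
\begin{align}
\frac{\xi(s)}{1-\te}\geqslant\min\big\{e_F-(1-s)D(s),\ e_M+sD(s)\big\}=se_F+(1-s)e_M+\min\big\{(1-s)J(s),\,-sJ(s)\big\},
\end{align}
where $J(s)=e_F-e_M-D(s)$. The last minimum vanishes at $s=0$ if $J(0)\geqslant0$, and at $s=1$ if $J(1)\leqslant0$. Otherwise, the continuous function $J$ has a zero in $(0,1)$, and the minimum vanishes there. In every case $se_F+(1-s)e_M\leqslant\xi(s)/(1-\te)$ for some $s$, which is the outer inclusion in Eq.~\eqref{region}.

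\end{document}
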